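\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\opt}{\textup{\textsc{opt}}}
\newcommand{\gain}{\operatorname{gain}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}

\title{A Square-Root Law for Adaptive Stochastic Weighted Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{stochastic matching} problem, each edge of a known weighted graph, which need not be bipartite, exists independently with a known probability of at least $p$. An algorithm queries a few edges at each vertex to learn whether they exist. It must return a matching whose expected weight is at least $1-\eps$ times the optimum. Behnezhad and Reyhani showed that $O(1/(\eps p^{4/\eps}))$ adaptive queries per vertex suffice, and asked how closely the lower bound $\Omega(\log(1/\eps)/p)$ can be approached.

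We determine the answer for small $p$, up to a factor $\log^2(1/\eps)$. We give a polynomial-time algorithm with $O\big(\log^2(1/\eps)/(p\sqrt\eps)+\log(1/\eps)/\eps^5\big)$ queries per vertex, and show that $\Omega(1/(p\sqrt\eps))$ queries are necessary when $p\le\sqrt\eps$. Even for unweighted graphs, earlier bounds were at least linear in $1/\eps$. For every $p$, we show that the algorithm of Behnezhad and Reyhani needs only $\widetilde O(1/(\eps p))$ rounds. Finally, $O(\log(1/\eps)/p)$ queries do not suffice in general, even when all edges have the same probability.
\end{abstract}

\section{Introduction}

We study how many edges must be tested at each vertex to find a nearly optimal matching in a random subgraph of a known weighted graph. Tests are made in rounds, and each round may depend on the earlier answers. We want bounds that depend only on the accuracy $\eps$ and the smallest edge probability $p$.

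The first such bound for weighted graphs is due to Behnezhad and Reyhani~\cite{BR}. They obtain a $(1-\eps)$-approximation with $O(1/(\eps p^{4/\eps}))$ rounds and queries per vertex. For unweighted graphs, Assadi, Khanna and Li~\cite{AKL} need only $O(\log(1/\eps p)/(\eps p))$. A star shows that $\Omega(\log(1/\eps)/p)$ queries are necessary, and~\cite{BR} asks how close one can get to this.

We show that for small $p$ the truth lies strictly between these bounds: it is $1/(p\sqrt\eps)$, up to logarithms of $1/\eps$. The upper bound holds for general graphs with arbitrary weights. The lower bound holds for unweighted bipartite graphs and any number of rounds.

\subsection{Applications}

The model was introduced for kidney exchange~\cite{Blum}. There a query is a compatibility test, and the budget of a vertex is the number of tests that one donor--patient pair undergoes. Weights express priorities, and prior information makes some exchanges more likely than others. Interviews in labor markets lead to the same problem~\cite{BR}.

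\subsection{The Model}

The input is a simple graph $G=(V,E)$ with weights $w_e>0$ and probabilities $p_e\ge p$. The \emph{realization} $\cG$ contains each edge $e$ independently with probability $p_e$. The case $p_e\equiv p$ is called \emph{uniform}. The main text of~\cite{BR} treats the uniform case, and a footnote there covers unequal probabilities.

We write $\mu(H)$ for the maximum weight of a matching in $H$ and put $\opt=\E[\mu(\cG)]$. Note that $\mu(G)\le\opt/p$. A query reveals whether an edge is in $\cG$. A \emph{$(1-\eps)$-approximation} outputs a matching of queried, realized edges with expected weight at least $(1-\eps)\opt$. Bounds on queries per vertex must hold in every execution.

All hidden constants are absolute. In the upper bounds we assume that $\eps$ is below a small absolute constant and prove a ratio of $1-O(\eps)$. Rescaling $\eps$ then gives the theorems.

\subsection{Related Work}

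Adaptive $(1-\eps)$-approximations for unweighted graphs were given by Blum et al.~\cite{Blum} and improved in~\cite{AKL}. To our knowledge, the bound of~\cite{AKL} was the best known. For general graphs with integer weights at most $w$, Maehara and Yamaguchi~\cite{MY} use $O(w\log(|V|/\eps)/(\eps p))$ rounds.

Most later work concerns non-adaptive algorithms, which have a single round. For weighted graphs, Behnezhad and Derakhshan~\cite{BD} obtain a $(1-\eps)$-approximation with a degree that depends only on $\eps$ and $p$ but is superpolynomial in $1/p$. Derakhshan and Saneian~\cite{DS} obtain a $0.68$-approximation with degree $O(1/p)$. For unweighted graphs, following~\cite{BDH,ABGR}, Behnezhad~\cite{B26} recently obtained a $(1-\eps)$-approximation with degree $O(\log(1/\eps)/(\eps^4p))$, and gives a refinement to $O(1/(\eps^2p)+1/\eps^3)$. He also shows that non-adaptive algorithms need degree $\Omega(1/(\eps p))$. For small $p$, our algorithm goes below this bound.

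\section{Our Results and Techniques}

The main result is stated formally as Theorem~\ref{thm:main} in Section~\ref{sec:main}.

\begin{theorem}[Informal]\label{thm:i1}
There is a polynomial-time $(1-\eps)$-approximation for stochastic weighted matching with $O(\log(1/\eps)/\eps)$ rounds. If $p\le\eps^{9/2}$, it makes $O(\log^2(1/\eps)/(p\sqrt\eps))$ queries per vertex.
\end{theorem}

For the remaining values of $p$, we give a new analysis of the algorithm of~\cite{BR} (Theorem~\ref{thm:allp}).

\begin{theorem}[Informal]\label{thm:i2}
For every $p$, repeatedly querying a maximum weight matching gives a $(1-\eps)$-approximation after $O(\log(1/\eps)\log(1/\eps p)/(\eps p))$ rounds.
\end{theorem}

So $O(\log^2(1/\eps)/(\eps p))$ queries per vertex always suffice. The lower bounds are Theorems~\ref{thm:lb1} and~\ref{thm:lb2}.

\begin{theorem}[Informal]\label{thm:i3}
If $p\le\sqrt\eps$, every $(1-\eps)$-approximation needs $\Omega(1/(p\sqrt\eps))$ queries per vertex. If $\eps\le p^4$, it needs $\Omega(\log(1/\eps)/p^2)$ queries per vertex, even in the uniform case.
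\end{theorem}

\paragraph{Where the square root comes from.} Suppose that there are $1/\eps$ times as many matched pairs as unmatched ``hubs''. A pair yields an augmenting path if \emph{both} its vertices have a realized edge to a hub. If each has one with probability about $\sqrt\eps$, these paths make up about an $\eps$ fraction of the optimum. To find one, the hubs must discover about $1/\sqrt\eps$ realized edges, at $1/p$ queries each.

\paragraph{Intuition behind the algorithm.} Let $x_e$ be the conditional probability that an unqueried edge $e$ is in the optimum. Let $m_v$ be $\eps$ plus the sum of these probabilities at $v$. We first query the edges that carry a noticeable share of $m_v$ at both endpoints. This is cheap, since each such query shrinks $m_v$ by a fixed factor in expectation. We then sample the other edges at a rate proportional to $x_{uv}/\sqrt{m_um_v}$.

A sample this sparse is unlikely to contain any given augmenting path of the optimum. We therefore cut these paths at their unqueried edges and glue the pieces together at random. This preserves the expected gain. We then show that the sample contains many independent draws from the glued distribution, and that they close a constant fraction of the gap to $\opt$.

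\subsection{Comparison of Techniques with Prior Works}

The analyses in~\cite{Blum,BR} wait for all edges of a short augmenting path to be realized, which costs $p^{-\Theta(1/\eps)}$. From~\cite{BR} we borrow the shifting argument that shortens a weighted alternating path.

Splitting edges by their probability of being in the optimum, and sampling according to that probability, goes back to~\cite{BFHR} and is central to~\cite{BDH,BD,B26}. Those papers use a fixed threshold and must control correlations between vertices. Our threshold is relative to $m_v$, and the probabilities are recomputed after every round.

Theorem~\ref{thm:i2} follows~\cite{AKL,MY} in ruling out dual solutions by a union bound. The new step is to describe the dual online, one weight scale at a time, in the spirit of the expert construction of~\cite{BPS}. This removes the dependence on $w$ and $|V|$.

\section{$(1-\eps)$-Approximation with $\widetilde O(1/(p\sqrt\eps))$ Queries}\label{sec:main}

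We use the parameters
\[
L=\lceil4\ln(1/\eps)\rceil,\qquad \Lambda=10L,\qquad
\tau=\min\Big\{\frac{p\sqrt\eps}{6\Lambda},\ \eps^5\Big\},\qquad D=\frac{14L}{\tau}.
\]
At any time, $K$ denotes the queried edges that are realized, and $U$ the unqueried edges. Given a random matching $M\subseteq K\cup U$, define for $e=uv\in U$ and $v\in V$
\begin{equation}\label{eq:defs}
x_e=\Pr[e\in M],\qquad m_v=\eps+\sum_{e\in U,\ e\ni v}x_e\in[\eps,2],\qquad q_e=\frac{x_e}{\sqrt{m_um_v}}.
\end{equation}
Call $e=uv\in U$ \emph{large} if $x_e>\tau\max\{m_u,m_v\}$, and \emph{small} otherwise. A \emph{sampling round} queries each small edge independently with probability $4\Lambda q_e/p$. This is at most $1$, because $q_e\le\tau\sqrt{2/\eps}$. We also have
\begin{equation}\label{eq:small}
\sum_{e\ni v}\frac{4\Lambda q_e}{p}\le\frac{4\Lambda\sqrt{m_v}}{p\sqrt\eps}\le\frac1\tau,
\qquad\text{and}\qquad x_{uv}\le\eps^4m_um_v\ \text{ for small }uv.
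\end{equation}

Let $M^*$ be a maximum weight matching of $\cG$, with ties broken by a fixed rule. Before each round, Algorithm~\ref{alg:main} recomputes~\eqref{eq:defs} from the law of $M^*$ given the answers so far.

\begin{algorithm}[h]
\caption{Adaptive sampling for stochastic weighted matching.}\label{alg:main}
\begin{algorithmic}[1]
\For{each of $5L$ phases}
\State Choose $t$ uniformly from $\{0,\dots,\lceil1/\eps\rceil-1\}$.
\State In each of $t$ rounds, query all edges that are currently large.
\State Perform one sampling round.
\EndFor
\State \Return a maximum weight matching in $K$.
\end{algorithmic}
\end{algorithm}

The final algorithm also prunes the graph, enforces the budget and estimates $x$. These steps are described in the proof of the following theorem.

\begin{theorem}\label{thm:main}
There is a randomized $(1-\eps)$-approximation that runs in time polynomial in the input size, $1/\eps$ and $1/p$. It uses $O(\log(1/\eps)/\eps)$ rounds, and the number of edges it queries at any vertex is
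\[
O\Big(\frac{\log^2(1/\eps)}{p\sqrt\eps}+\frac{\log(1/\eps)}{\eps^5}\Big).
\]
\end{theorem}

\subsection{Tools for Analyzing Weighted Matchings}

Edmonds' theorem~\cite{Edmonds} says that a vector $z\ge0$ on the edges is a convex combination of matchings if and only if two conditions hold: $z$ sums to at most $1$ at each vertex, and to at most $(|B|-1)/2$ inside each odd vertex set $B$.

Fix a matching $M_0$. An \emph{augmentation} is an $M_0$-alternating path $P$ that contains the $M_0$-edge of each of its $M_0$-covered vertices. Then $M_0\triangle P$ is a matching, and it exceeds $M_0$ in weight by $\gain(P)=w(P\setminus M_0)-w(P\cap M_0)$. The first lemma lets us use overlapping augmentations in a non-bipartite graph.

\begin{lemma}\label{lem:pack}
Let $M_0$ be a matching in $H$, and let $P_1,\dots,P_t$ be augmentations in $H$ such that each vertex lies on at most $C$ of them. Then $\mu(H)\ge w(M_0)+\frac{2}{3C}\sum_i\gain(P_i)$.
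\end{lemma}

\begin{proof}
We check Edmonds' conditions for $z=\chi_{M_0}+\frac2{3C}\sum_i(\chi_{M_0\triangle P_i}-\chi_{M_0})$. Each edge of $M_0$ is removed at most $C$ times, so $z\ge0$. An augmentation does not raise the degree of a covered vertex, and an uncovered vertex receives at most $2/3$.

Let $B$ be odd, and suppose that $b$ of its vertices are not covered by an $M_0$-edge inside $B$. Then $b$ is odd, and $M_0$ has slack $(b-1)/2$ in the constraint of $B$. If $P_i$ contains $b_i$ of these vertices, it adds at most $\lfloor b_i/2\rfloor$ to the number of matching edges inside $B$. For $b=1$ this is zero. For $b\ge3$ the total increase is at most $\frac2{3C}\cdot\frac{Cb}2=\frac b3\le\frac{b-1}2$.
\end{proof}

The second lemma bounds the damage done when a vertex exhausts its budget. It is proved in Section~\ref{sec:prune}.

\begin{lemma}\label{lem:prune}
Without any queries, one can compute in polynomial time a subgraph $G'\subseteq G$ and numbers $Y_v\ge0$ such that
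\begin{enumerate}
\item[(a)] $\E[\mu(G'\cap\cG)]\ge(1-O(\eps))\opt$;
\item[(b)] $\sum_vY_v=O(\opt/\eps^2)$;
\item[(c)] each vertex $v$ has at most $1/p$ edges in $G'$ that are heavier than $Y_v$.
\end{enumerate}
\end{lemma}

\subsection{Analysis}

The theorem follows from two lemmas.

\begin{lemma}\label{lem:load}
For each vertex $v$, Algorithm~\ref{alg:main} queries more than $D$ edges at $v$ with probability at most $\eps^3$.
\end{lemma}

\begin{lemma}\label{lem:sample}
Fix $K$, $U$ and the law of any random matching $M\subseteq K\cup U$. Let $K'$ be the set of known realized edges after one sampling round, and put $\Delta=\E[\mu(K')]-\mu(K)$. Then
\[
17\Delta\ \ge\ \E[w(M)]-\mu(K)-\sum_{e\text{ large}}w_ex_e-O(\eps)\big(\E[w(M)]+\mu(K)\big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We run Algorithm~\ref{alg:main} on the graph $G'$ of Lemma~\ref{lem:prune}, which loses $O(\eps)\opt$. From now on $\cG$ and $M^*$ refer to $G'$. The number of rounds is at most $5L\lceil1/\eps\rceil$.

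\emph{Approximation.} Consider one phase. Let $Q_0,Q_1,\dots$ be the sets of large edges that would be queried if line~3 ran for $\lceil1/\eps\rceil$ rounds. These sets are disjoint. With $x$ evaluated when $Q_i$ is chosen, we have $\E[\sum_{e\in Q_i}w_ex_e]=\E[w(M^*\cap Q_i)]$, and these quantities sum to at most $\opt$. The large edges at the sampling round form $Q_t$ for a uniform $t$. Hence $\E[\sum_{e\text{ large}}w_ex_e]\le\eps\,\opt$ at that round.

Let $g=\E[\mu(\cG)-\mu(K)]$, which never increases. By Lemma~\ref{lem:sample}, a phase reduces $g$ to at most $\frac{16}{17}g+O(\eps)\opt$. After $5L$ phases, $g=O(\eps)\opt$.

\emph{Enforcing the budget.} Suppose that the algorithm requests an edge $e$ with an endpoint $v$ such that $w_e\le Y_v$ and more than $D$ requests have been made at $v$, counting the current round. We then do not query $e$, but answer with a private coin of bias $p_e$. By Lemma~\ref{lem:prune}(c), each vertex receives at most $D+1/p$ real queries, which is the claimed bound.

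The answers have the same distribution as before, so the analysis above still applies. At the end we delete the simulated edges from the matching. By Lemmas~\ref{lem:load} and~\ref{lem:prune}(b), the expected loss is at most $\eps^3\sum_vY_v=O(\eps)\opt$.

\emph{Running time.} In each round, draw fresh realizations consistent with the answers so far. Use the empirical law of their maximum matchings, with values $\tilde x$ and $\tilde m$, in place of the law of $M^*$. Call a round \emph{accurate} if $|\tilde x_e-x_e|\le\tau\eps/(4|V|)$ for all $e$. By Hoeffding's inequality, polynomially many samples make all rounds accurate with probability at least $1-\eps^3p$.

In an accurate round, an edge $e\ni v$ that is declared large has $x_e\ge\frac34\tilde x_e$ and $x_e\ge\tau m_v/2$. The proof of Lemma~\ref{lem:load} uses only the latter inequality and~\eqref{eq:small}. Stopping it at the first inaccurate round gives the lemma with $2\eps^3$ in place of $\eps^3$.

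Lemma~\ref{lem:sample} applies to the empirical law, whose mean weight is an unbiased estimate. The term $\sum_{e\text{ large}}w_e\tilde x_e$ is at most $\frac43\sum_{e\text{ large}}w_ex_e$ in an accurate round, and at most $\mu(G)\le\opt/p$ always. Its expectation therefore remains $O(\eps)\opt$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:load}}

Let $n_v$ be the current number of queries at $v$, and put $Z=m_ve^{\tau n_v/2}$. As long as $e$ is unqueried, $x_e$ is a martingale. So querying a set $Q$ changes $m_v$ in expectation by $-\sum_{e\in Q,\,e\ni v}x_e$.

If a round queries $d$ large edges at $v$, the new value of $m_v$ has expectation at most $(1-\tau d/2)m_v\le e^{-\tau d/2}m_v$. Such a round does not increase $\E[Z]$.

In a sampling round, the number $d$ of queries at $v$ is a sum of independent indicators with mean at most $1/\tau$, by~\eqref{eq:small}. Hence $\E[e^{\tau d/2}]\le\exp((e^{\tau/2}-1)/\tau)\le e$. Given the sampled set, $m_v$ does not increase in expectation.

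At the end, therefore, $\E[Z]\le2e^{5L}$. Since $m_v\ge\eps$, Markov's inequality gives $\Pr[n_v>D]\le2e^{5L-7L}/\eps\le\eps^3$.\qed

\subsection{Proof of Lemma~\ref{lem:sample}}

Let $M_0$ be a maximum weight matching in $K$. Let $y_v$ be the weight of its edge at $v$, or $0$ if there is none, so that $\sum_vy_v=2\mu(K)$. Put $k=\lceil L/\eps\rceil$.

\subsubsection*{Step 1: Cutting the matching into segments}

Draw $M$ and let $A=M\cap K$. In each component of $A\triangle M_0$, number the edges of $A$ consecutively and delete the lightest residue class modulo $\lceil1/\eps\rceil$. The remainder $A'$ satisfies $w(A')\ge w(A)-\eps w(M)$, and each component of $(V,A'\triangle M_0)$ has $O(1/\eps)$ vertices. Every component has gain at most $0$, since $M_0$ is optimal in $K$.

Call a vertex a \emph{port} if it is covered by $M\cap U$. A port is not covered by $A'$. It is therefore either isolated and not covered by $M_0$, or the end of a path that begins with its $M_0$-edge. A \emph{segment} is a component that contains a port, together with its one or two ports. Every segment is an augmentation, and
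\begin{equation}\label{eq:decomp}
(1-\eps)w(M)-\mu(K)\le w(M\cap U)+\sum_{\sigma\text{ segment}}\gain(\sigma).
\end{equation}

Let $f(\sigma)$ be the probability that the segment $\sigma$ arises. For each $v\in V$, add $\eps$ to the value $f$ of the \emph{stub} at $v$. This is the segment with the single port $v$ that consists of the $M_0$-edge at $v$, or of $v$ alone if there is no such edge. Its gain is $-y_v$. Now the segments with port $v$ have total mass exactly $m_v$. The segments containing any given vertex have total mass at most $1+2\eps\le2$.

To treat all segments alike, give each one-port segment $\sigma$ a private \emph{dummy} port $d$, which has no edges, and set $m_d=f(\sigma)$. For every port $v$, real or dummy, put $r_v=m_v-\sum_{\text{small }e\ni v}x_e$. Then $r_v/m_v\ge\eps/2$.

\subsubsection*{Step 2: Gluing the segments into walks}

Consider the following Markov chain. On \emph{entering} a port $v$, it chooses a segment $\sigma$ with port $v$, with probability $f(\sigma)/m_v$, and goes to the other port $u$ of $\sigma$. There it either stops, with probability $r_u/m_u$, or takes a small edge $uv'$, with probability $x_{uv'}/m_u$, and enters $v'$. These two choices together form a \emph{move}. Let $P(v,v')$ be the probability that a move from $v$ enters $v'$. By~\eqref{eq:small},
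\begin{equation}\label{eq:spread}
P(v,v')\le\eps^4m_{v'}.
\end{equation}

A \emph{walk} is a sequence $W=(\sigma_1,e_1,\dots,e_{j-1},\sigma_j)$ in which $\sigma_i$ leads from port $v_i$ to port $u_i$, and $e_i=u_iv_{i+1}$ is small. Starting the chain at each port $v$ with mass $r_v$ gives $W$ the mass
\[
\nu(W)=r_{v_1}\,r_{u_j}\prod_{i=1}^{j}\frac{f(\sigma_i)}{m_{v_i}m_{u_i}}\prod_{i=1}^{j-1}x_{e_i}.
\]
This is invariant under reversal of $W$. We have $m_{v'}=r_{v'}+\sum_vm_vP(v,v')$, and each move stops with probability at least $\eps/2$. So the total mass of entries at $v$ is $m_v$. Consequently, in each direction, a segment $\sigma$ is traversed with mass $f(\sigma)$ and a small edge $e$ with mass $x_e$.

Define $\gain(W)=\sum_i\gain(\sigma_i)+\sum_iw_{e_i}$, which is at most $\sum_iw_{e_i}$. Put $\Gamma=\frac12\sum_W\nu(W)\gain(W)$. By~\eqref{eq:decomp}, and accounting for the stubs,
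\begin{equation}\label{eq:Gamma}
\Gamma\ge(1-\eps)\E[w(M)]-(1+2\eps)\mu(K)-\sum_{e\text{ large}}w_ex_e.
\end{equation}

Call a walk \emph{good} if it has at most $k$ segments and these are pairwise vertex-disjoint. A good walk is an augmentation. Call all other walks \emph{bad}, and let
\[
h=\sum_{uv\text{ small}}x_{uv}(w_{uv}-y_u-y_v)^+.
\]

\begin{claim}\label{cl:bad}
We have $h\le8\Delta$ and $\sum_{W\text{ bad}}\nu(W)\gain(W)\le2h+O(\eps)\mu(K)$.
\end{claim}

\begin{proof}
A small edge $e$ joins $K'$ with probability at least $4\Lambda q_e\ge x_e/4$. Thin these events independently to probability exactly $x_e/4$. A surviving edge meets no other surviving edge with probability at least $1/2$. Insert into $M_0$ each such edge $uv$ with $w_{uv}>y_u+y_v$, and remove the edges of $M_0$ that it meets. The expected gain is at least $h/8$.

For the second bound, use $w_{uv}\le(w_{uv}-y_u-y_v)^++y_u+y_v$ on each edge $e_i$. The first terms contribute at most $2h$. By reversal, it remains to show that for each $v\in V$, the bad walks with a marked entry at $v$ have mass $O(\eps)$.

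All walks with a marked entry at $v$ have mass $m_v\le2$. By the formula for $\nu$, after normalization such a walk consists of two independent runs of the chain. One runs forward and begins by choosing a segment at $v$. The other runs backward and begins by choosing an edge at $v$ or stopping. Each run stops with probability at least $\eps/2$ at every step. So the number $J$ of segments satisfies $\E[J^2]=O(\eps^{-2})$ and $\Pr[J>k]\le2(1-\eps/2)^{k/2}\le2\eps$.

Every segment except the first forward one is produced by choosing an edge and then a segment. Given the past, such a step produces a segment containing a fixed vertex $z$ with probability at most
\[
\sum_{v'}\eps^4m_{v'}\sum_{\sigma\ni z,\ v'\text{ a port of }\sigma}\frac{f(\sigma)}{m_{v'}}\le4\eps^4,
\]
by~\eqref{eq:small}. Before the $i$-th such step, $O(i/\eps)$ vertices have been seen. So two segments meet with probability $O(\eps^4\cdot\eps^{-1}\cdot\E[J^2])=O(\eps)$.
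\end{proof}

\subsubsection*{Step 3: Finding the walks in the sample}

\begin{claim}\label{cl:embed}
Let $\cW$ contain each walk $W$ with at most $k$ segments independently $\mathrm{Poisson}(L\nu(W))$ times. Then $\cW$ can be coupled with the sampling round so that the set of edges used by $\cW$ but missing from $K'$ has expected weight $O(\eps)\E[w(M)]$.
\end{claim}

\begin{proof}
Give each of the two directions of each small edge $e$ an independent \emph{tape}, which is a unit-rate Poisson process on $[0,\infty)$. Call a point of the tape \emph{real} if it lies in $[0,2\Lambda q_e]$. The edge $e$ has a real point with probability at most $4\Lambda q_e$. So we can couple the tapes with the sampling round in such a way that every edge with a real point is in $K'$. We generate $\cW$ from the tapes by a backtracking search, which is used only in the analysis.

\emph{The search.} Put $s_v=\sqrt{m_v}/2$ and $T_v=-\ln(1-s_v)$. Since $s_v\le1/\sqrt2$, we have $T_v\le2s_v$. For $1\le i\le k$, a call $\textsc{Search}(v,i)$ runs for at most $T_v$ units of its own time. During this time each move from $v$ is proposed according to an independent Poisson process. For a move of probability $\pi$, the rules are as follows.
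\begin{itemize}
\item If $i<k$ and the move enters a port $v'$, its rate is $\pi/s_{v'}$. A proposal pauses the clock and calls $\textsc{Search}(v',i+1)$. It is accepted if that call succeeds.
\item Otherwise its rate is $\pi$, and a proposal is accepted at once.
\end{itemize}
At the first accepted proposal the call \emph{succeeds}. It returns the move, followed by the output of the inner call if there was one. If the time runs out, the call fails.

By downward induction on $i$, accepted proposals of each move arrive at rate exactly $\pi$, and so at total rate $1$. Hence the call succeeds with probability $1-e^{-T_v}=s_v$, and its expected own time is also $s_v$. Given success, its output is distributed as a run of the chain from $v$, cut off after $k-i+1$ moves.

For each port $v$, make $\mathrm{Poisson}(Lr_v/s_v)$ \emph{root} calls $\textsc{Search}(v,1)$. The outputs that end by stopping have the law of $\cW$. A call at $v$ makes in expectation at most $s_vP(v,v')/s_{v'}$ direct calls at $v'$. Since $m=r+mP$, the expected total number of calls at $v$ is at most $Lm_v/s_v$.

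\emph{Reading the tapes.} Let $F(v,u)$ be the total mass of the segments with ports $v$ and $u$. Then $F(v,u)\le\min\{m_u,m_v\}$ and $\sum_vF(v,u)=m_u$. Put
\[
a_u(v)=\frac{F(v,u)}{\sqrt{m_um_v}}\le1.
\]
In a call at $v$ with $i<k$, proposals that take the edge $e$ from $u$ to $v'$ arrive at total rate $F(v,u)x_e/(m_vm_us_{v'})$. We generate them by reading the unread part of the tape of $(u,v')$ at this speed, and choose the segment by an independent coin. The unread parts are always fresh Poisson processes, so the search has the law described above.

Such a call lasts at most $2s_v$, so it reads a length of at most $2a_u(v)q_e$. Let $A_u$ be the sum of $a_u(v)$ over all calls, where $v$ is the port of the call. The tape of $(u,v')$ is read up to position at most $2q_eA_u$. By optional stopping, the expected number of non-real points read from it is at most $2q_e\E[(A_u-\Lambda)^+]$. We show below that
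\begin{equation}\label{eq:tail}
\E[(A_u-\Lambda)^+]\le4e^{-L}.
\end{equation}
An edge used by $\cW$ is in $K'$ unless one of its non-real points was read. As $q_e\le x_e/\eps$, the missing edges have expected weight at most $16e^{-L}\eps^{-1}\sum_ew_ex_e=O(\eps)\E[w(M)]$.

\emph{Proof of~\eqref{eq:tail}.} First,
\[
\E[A_u]\le\sum_v\frac{Lm_v}{s_v}\,a_u(v)=2L\sqrt{m_u}\le3L.
\]
Fix a root call. Let $\alpha_1,\alpha_2,\dots$ be the values of $a_u$ at this call and its descendants, in the order in which they begin. Put $X_i=\sum_{l\ge i}\alpha_l$ and $X=X_1$.

Condition on the history up to the start of the $i$-th call. By~\eqref{eq:spread}, during any call the later terms accumulate at an expected rate of at most
\[
\sum_{v'}\frac{\eps^4m_{v'}}{s_{v'}}\,a_u(v')=2\eps^4\sqrt{m_u}\le3\eps^4
\]
per unit of that call's own time. At most $k$ calls are open. An open call at $v$ has expected remaining own time at most $s_v\le1$. At each deeper level, its future descendants have no larger expected total time, because $\sum_{v'}(P(v,v')/s_{v'})s_{v'}\le1$. So the expected remaining time of all calls is at most $k^2$. The conditional expectation of $X_i$ is therefore at most $1+3\eps^4k^2\le2$.

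We now use Khas'minskii's standard moment argument. Since $X_i^j\le j\sum_{l\ge i}\alpha_lX_l^{j-1}$, induction on $j$ shows that the conditional expectation of $X_i^j$ is at most $j!\,2^j$. One more application gives $\E[X^j]\le j!\,2^{j-1}\E[X]$. Summing over $j$ gives $\E[e^{X/4}]-1\le\E[X]/2$.

The root calls form a Poisson family, and their searches are independent. Hence $\E[e^{A_u/4}]\le e^{\E[A_u]/2}\le e^{3L/2}$. Now~\eqref{eq:tail} follows from $(A_u-\Lambda)^+\le4e^{(A_u-\Lambda)/4}$ and $\Lambda=10L$.
\end{proof}

\subsubsection*{Step 4: Augmenting}

The number of good walks of $\cW$ through a given vertex is Poisson with mean at most $4L$. It is at least $12L$ with probability at most $e^{-L}$. Call a good walk of $\cW$ \emph{crowded} if one of its vertices lies on at least $12L$ other good walks of $\cW$.

Given that a walk occurs in $\cW$, the other walks still have the law of $\cW$. A good walk has $O(k/\eps)$ vertices, so it is crowded with probability $O(ke^{-L}/\eps)=O(\eps)$. Discarding it loses at most $\sum_iw_{e_i}$, and $\sum_W\nu(W)\sum_iw_{e_i}\le2\E[w(M)]$. By Claim~\ref{cl:bad}, the good uncrowded walks therefore have expected total gain at least
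\[
L\Big(2\Gamma-2h-O(\eps)\big(\E[w(M)]+\mu(K)\big)\Big).
\]
Each vertex lies on at most $12L$ of them. Apply Lemma~\ref{lem:pack} with $C=12L$ to the union of $K'$ and these walks. Then delete the edges missing from $K'$, using Claim~\ref{cl:embed}. This gives
\[
9\Delta\ge\Gamma-h-O(\eps)\big(\E[w(M)]+\mu(K)\big).
\]
Together with $h\le8\Delta$ and~\eqref{eq:Gamma}, this proves Lemma~\ref{lem:sample}.\qed

\subsection{Proof of Lemma~\ref{lem:prune}}\label{sec:prune}

Let $a=\lceil1/(\eps p)\rceil$ and $b=\lceil a/\eps\rceil$. Scan the edges from heaviest to lightest. If possible, orient the current edge as an arc $u\to v$ such that $u$ has fewer than $b$ out-arcs and $v$ has fewer than $a$ in-arcs. Let $Q$ be the set of oriented edges.

Let $\alpha_v$ be the weight of the $a$-th in-arc of $v$, and $\beta_u$ the weight of the $b$-th out-arc of $u$. Each is $0$ if there is no such arc. Let $G'$ consist of $Q$ and all edges $uv$ with $w_{uv}\le\min\{\alpha_u,\alpha_v\}$. Put $Y_v=p\sum_{e\in Q,\,e\ni v}w_e$.

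Since $\alpha_v\le Y_v/(pa)\le Y_v$, all edges of $G'$ at $v$ that are heavier than $Y_v$ lie in $Q$. There are at most $1/p$ of them, which proves (c).

The degree of $Q$ is at most $2b$. Thin the realization so that each edge of $Q$ is present with probability $1/(8b)\le p$. A present edge meets no other present edge with probability at least $1/2$. Hence $w(Q)\le16b\,\opt$. This gives $\sum_vY_v\le32pb\,\opt$, which proves (b). It also gives $\sum_u\beta_u\le16\,\opt$.

For (a), consider an edge $uv\notin G'$, and say $w_{uv}>\alpha_v$. When this edge was scanned, $v$ had room for an in-arc. So $u$ already had $b$ out-arcs, and $\beta_u\ge w_{uv}$. We call $u$ the \emph{owner} of the edge.

Thin the realization of $Q$ so that each arc is \emph{live} with probability exactly $p$. A live arc is \emph{usable} if its head has at most $3pa$ live in-arcs. By Chebyshev's inequality, a live arc is unusable with probability at most $1/(pa)\le\eps$. Call a vertex with $b$ out-arcs \emph{deficient} if fewer than $pb/2$ of them are usable. By Chebyshev's and Markov's inequalities, this has probability at most $16/(pb)+4\eps=O(\eps)$.

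Take a maximum weight matching of $\cG$, and consider its edges outside $G'$. Drop those with a deficient owner, at an expected cost of $O(\eps)\sum_u\beta_u=O(\eps)\opt$. Replace each of the others by an independent, uniformly random usable out-arc of its owner, which is at least as heavy. Given the realization and the thinning, any vertex is chosen as a head with probability at most $3pa/(pb/2)\le6\eps$.

Finally, delete every edge that has an endpoint chosen as the head of a different edge. The result is a matching in $G'\cap\cG$, and each edge survives this step with probability at least $1-12\eps$.\qed

\section{$(1-\eps)$-Approximation for Every $p$ via Repeated Matchings}

The algorithm of this section is the one analyzed in~\cite{BR}. Ties are broken by a fixed rule.

\begin{algorithm}[h]
\caption{Repeated maximum weight matchings.}\label{alg:rep}
\begin{algorithmic}[1]
\For{$t=1,\dots,R$}
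\State Let $M_t$ be a maximum weight matching among the edges not known to be unrealized.
\State Query the edges of $M_t$ that have not been queried before.
\EndFor
\State \Return a maximum weight matching in the graph $H$ of queried, realized edges.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:allp}
Algorithm~\ref{alg:rep} is a $(1-\eps)$-approximation for $R=O\big(\frac{\log(1/\eps)\log(1/\eps p)}{\eps p}\big)$.
\end{theorem}

We use the dual form of Edmonds' theorem, with the standard laminar choice of odd sets~\cite{Schrijver}. There are numbers $y_v\ge0$, and numbers $z_B\ge0$ on a laminar family of odd sets of size at least $3$, such that
\[
\sum_vy_v+\sum_Bz_B\frac{|B|-1}2=\mu(H),
\]
and such that $c(uv):=y_u+y_v+\sum_{B\ni u,v}z_B$ satisfies $c(e)\ge w_e$ for all $e\in H$. Every matching $N$ of $G$ then has $c(N)\le\mu(H)$. Put $d(u,v)=\sum_{B\ni u,v}z_B$ and $d_v=\sum_{B\ni v}z_B$. Then $\sum_v(y_v+d_v)\le3\mu(H)$. By laminarity, $d(u,u')\ge\min\{d(u,v),d(v,u')\}$.

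Let $J=\lceil6/\eps\rceil$, and let $s$ range over the integer powers of $2$. A queried edge is \emph{$s$-relevant} if $s\le w_e\le Js$. Let $N_s$ be the number of $s$-relevant edges, and let $b_s$ be the number of those with $w_e\ge c(e)+3s$. Put
\[
I_s=\sum_v\Big(\min\{J,\lfloor y_v/s\rfloor\}+\min\{J,\lfloor d_v/s\rfloor\}\Big).
\]

\begin{lemma}\label{lem:advice}
For $0<\delta\le1/6$, we have $p\,\E[b_s]\le\ln(1/\delta)\,\E[I_s]+6\delta\,\E[N_s]$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:allp}]
If a queried edge has $w_e-c(e)>\eps w_e$, choose $s$ with $3s\le w_e-c(e)<6s$. Then $e$ is counted by $b_s$. It is also unrealized, so it lies in only one $M_t$. Each round has $w(M_t)\ge\mu(\cG)$ and $c(M_t)\le\mu(H)$. Summing over the rounds gives
\[
R\big((1-\eps)\mu(\cG)-\mu(H)\big)\le6\sum_ss\,b_s.
\]
For any $\xi\ge0$ we have $\sum_ss\min\{J,\lfloor\xi/s\rfloor\}\le(\log_2J+3)\xi$. Hence $\sum_ss\,I_s=O(\log(1/\eps))\mu(H)$. Also $\sum_ss\,N_s\le2R\mu(G)\le2R\,\opt/p$. Lemma~\ref{lem:advice} with $\delta=\eps p^2/6$ now gives
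\[
(1-\eps)\opt-\E[\mu(H)]\le O\Big(\frac{\log(1/\eps)\log(1/\eps p)}{pR}\Big)\opt+12\eps\,\opt.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:advice}]
Reveal the queries of each round one at a time, in a fixed order. A gambler keeps counters $\hat y_v$, initially $0$, and partitions $\Pi_1,\dots,\Pi_J$ of $V$, initially into singletons. Before each $s$-relevant query $e=uv$, she reads a word of \emph{advice} over three letters. The letters mean:
\begin{itemize}
\item increment $\hat y_u$;
\item increment $\hat y_v$;
\item merge the classes of $u$ and $v$ in the first partition that separates them, if there is one.
\end{itemize}
She then computes
\[
\hat c(e)=s\big(\hat y_u+\hat y_v+\#\{j:\Pi_j\text{ does not separate }u\text{ and }v\}\big).
\]
If $w_e\ge\hat c(e)+3s$, she bets that $e$ is unrealized. Let $X=e^{p\cdot(\text{number of bets})}$ if she wins every bet, and $X=0$ otherwise. Each bet is won with conditional probability at most $1-p\le e^{-p}$. So $\E[X]\le1$ for any fixed sequence of words.

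For a given realization, define the \emph{correct} advice as follows. Before the query $uv$, it raises $\hat y_u$ to $\min\{J,\lfloor y_u/s\rfloor\}$, and likewise $\hat y_v$. It also joins $u$ and $v$ in $\Pi_j$ for all $j\le\min\{J,\lfloor d(u,v)/s\rfloor\}$. By the inequality for $d$, two distinct vertices in the same class of $\Pi_j$ always have $d(u,v)\ge js$. So $\Pi_j$ undergoes at most $\#\{v:d_v\ge js\}$ merges, and the correct advice has at most $I_s$ letters in all.

With the correct advice, $\hat c(e)\le c(e)$. The gambler therefore bets on every edge counted by $b_s$. Moreover, either $\hat c(e)\ge Js\ge w_e$, in which case she does not bet, or $\hat c(e)>c(e)-3s$. So every edge she bets on has $w_e>c(e)$ and is unrealized. Thus $X\ge e^{pb_s}$.

Now choose the words independently at random. At each position of a word, write each of the three letters with probability $\delta$, and end the word with probability $1-3\delta$. The correct advice is produced with probability at least $\delta^{I_s}(1-3\delta)^{N_s}\ge\delta^{I_s}e^{-6\delta N_s}$. Therefore
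\[
\E[X\mid\cG]\ge\delta^{I_s}e^{-6\delta N_s}e^{pb_s}.
\]
Take logarithms and expectations. By Jensen's inequality, $\E[\ln\E[X\mid\cG]]\le\ln\E[X]\le0$, and the lemma follows.
\end{proof}

\section{Lower Bounds for Adaptive Algorithms}

Both bounds hold for randomized algorithms with any number of rounds, on unweighted bipartite graphs. In this section $D$ denotes the budget per vertex, and $\eps$ is below a small absolute constant.

\begin{theorem}\label{thm:lb1}
If $p\le\sqrt\eps$, there is an instance with probabilities in $\{p,1\}$ on which every $(1-\eps)$-approximation needs $D=\Omega(1/(p\sqrt\eps))$.
\end{theorem}

\begin{proof}
Let $d=\lceil12\sqrt\eps/p\rceil$ and $q=dp$, so that $12\sqrt\eps\le q\le13\sqrt\eps\le1/4$. Let $N=\lfloor d/(4q^2)\rfloor\ge d/(8q^2)$. Take $N$ disjoint edges $a_ib_i$ of probability $1$, and two sets $S$ and $T$ of $d$ hubs each. Join every $a_i$ to all of $S$, and every $b_i$ to all of $T$, by edges of probability $p$.

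Call pair $i$ \emph{open} if both $a_i$ and $b_i$ have a realized edge to a hub. This has probability $\theta\in[q^2/4,q^2]$. Let each open pair choose a uniformly random realized hub edge on each side. The chosen hubs are uniform, so an open pair shares a hub with another one with probability at most $2N\theta/d\le1/2$. Each open pair that shares no hub adds one edge to the matching. Hence
\[
N+\frac d{64}\le N+\frac{N\theta}2\le\opt\le N+d\le\frac d{q^2}.
\]

The algorithm's matching has size at most $N$ plus the number of pairs that it finds to be open. It makes at most $2dD$ queries to hub edges. Each query finds the first realized hub edge of its pair with probability at most $p$. When this happens, the other vertex of the pair has a realized hub edge with conditional probability at most $q$. So the algorithm finds at most $2dDpq$ open pairs in expectation.

If $D\le1/(256pq)$, its expected loss is at least $d/128\ge q^2\opt/128>\eps\,\opt$.
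\end{proof}

\begin{theorem}\label{thm:lb2}
If $p\le1/2$ and $\eps\le p^4$, there is a uniform instance on which every $(1-\eps)$-approximation needs $D=\Omega(\log(1/\eps)/p^2)$.
\end{theorem}

\begin{proof}
Let $D=\lfloor\ln(1/\eps)/(100p^2)\rfloor$, $N=2D+\lceil1/p^2\rceil$ and $\ell=\lceil8\ln(1/\eps)/p\rceil$. Take $N$ copies of $K_{\ell,\ell}$, and fix vertices $a_i$ and $b_i$ on opposite sides of copy $i$. Add a vertex $s$ adjacent to all $a_i$, and a vertex $t$ adjacent to all $b_i$. A perfect matching of this graph must use $sa_i$ and $tb_i$ for the same $i$. Call copy $i$ \emph{open} if both these edges are realized.

For $n\in\{\ell-1,\ell\}$, Hall's theorem and a union bound show that the realization of $K_{n,n}$ lacks a perfect matching with probability at most $2\sum_{j\ge1}(n^2e^{-pn/2})^j\le\eps$. So with probability at least $1-2N\eps\ge1/2$, every copy has a realized perfect matching both with and without $\{a_i,b_i\}$. Condition on such an outcome inside the copies. Then $\cG$ has a perfect matching whenever some copy is open.

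Reveal both $sa_i$ and $tb_i$ whenever the algorithm queries one of them. This happens for at most $2D$ copies. With probability at least $(1-p^2)^{2D}\ge\eps^{1/25}$, none of these is open, and the algorithm has no perfect matching. Given this, one of the at least $1/p^2$ other copies is open with probability at least $1/2$.

The expected loss is thus at least $\eps^{1/25}/4$. This exceeds $\eps\,\opt$, since $\opt\le N\ell+1=O(\eps^{-3/4}\log^2(1/\eps))$.
\end{proof}

At $\eps=p^4$, this exceeds $\log(1/\eps)/p$ by a factor of $\eps^{-1/4}$. So the lower bound considered in~\cite{BR} cannot be attained for all $\eps$ and $p$, even in the uniform case and even up to polylogarithmic factors.

\section{Open Problems \& Future Directions}

Theorems~\ref{thm:main} and~\ref{thm:lb1} differ by a factor of $\log^2(1/\eps)$ when $p\le\eps^{9/2}$. For larger $p$ we do not have matching bounds. The natural guess is $1/(p\max\{p,\sqrt\eps\})$, up to logarithms of $1/\eps$. For constant $p$, the gap is between $\Omega(\log(1/\eps))$ and $O(\log^2(1/\eps)/\eps)$.

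The instance of Theorem~\ref{thm:lb1} uses two different probabilities. In the uniform case with $p$ much smaller than $\eps$, our upper bound applies, but we know no lower bound beyond $\Omega(\log(1/\eps)/p)$.

\end{document}
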